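\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bW}{{\bf W}}
\newcommand{\tM}{\widetilde{\mathcal M}}
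\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Determinate weights and universal operator models]
{Determinate weights, universal operator models, and noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bW$ be the $n$-tuple of weighted left creation operators defined by a formal power series $g$ with positive coefficients. For admissible $g$, Popescu described the tuples that have $\bW$ as universal model. We replace admissibility by a weaker condition, {\it determinacy}, and prove that it is necessary and sufficient for a model theorem of this kind, and also for the uniqueness of minimal models. The determinate series are closed under infinite products, and they include series for which no sequence of polynomials computes the defect operator. For unitarily invariant weights of Bergman type, determinacy is equivalent to cyclicity of the kernel in the Korenblum algebra. For normalized unitarily invariant weights, it is equivalent to a dilation theorem on a domain defined by polynomial inequalities.
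\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal operator models associated with determinate series
\item[2.] Products and compositions of determinate series
\item[3.] Weights of Bergman type and cyclic functions
\item[4.] Closed noncommutative domains and dilations
\end{enumerate}

\quad References
}

\section*{Introduction}

The restrictions of backward shifts to their invariant subspaces are, up to unitary equivalence, the contractions whose powers tend strongly to zero. Frazho \cite{F}, Bunce \cite{B}, and Popescu \cite{Po-isometric} found the free version of this fact, in which the shift is replaced by the left creation operators on the full Fock space. Popescu later treated the weighted creation operators attached to the regular noncommutative domains \cite{Po-domains} and to their higher order analogues \cite{Po-Berezin}.

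These results were unified in \cite{Po}. Let $g=\sum_\alpha b_\alpha Z_\alpha$ be a formal power series in noncommuting indeterminates $Z_1,\ldots,Z_n$, with constant term $1$ and strictly positive coefficients. Assume that its weighted left creation operators $\bW=(W_1,\ldots,W_n)$ are bounded, and write $g^{-1}=\sum_\alpha a_\alpha Z_\alpha$. Popescu calls $g$ {\it admissible} if it is free holomorphic near the origin and
$$
\sup_N\Big\|\sum_{|\alpha|\le N}a_\alpha W_\alpha W_\alpha^*\Big\|<\infty .
$$
His model theorem \cite[Theorem 1.12]{Po} says that, for such $g$, a tuple $T\in B(\cH)^n$ has $\bW$ as universal model exactly when the series $\Delta=\sum_m\sum_{|\alpha|=m}a_\alpha T_\alpha T_\alpha^*$ converges weakly, $\Delta\ge0$, and $\sum_\alpha b_\alpha T_\alpha\Delta T_\alpha^*=I$. The sequel \cite{Po2} studies the uniqueness of minimal dilations. It also characterizes the elements of the associated domain by a dilation property, when the domain is radially pure and $\sum a_\alpha W_\alpha W_\alpha^*$ converges in norm.

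For single operators and commuting tuples, models of this type go back to Agler \cite{Ag1}, \cite{Ag2}. They were developed by M\"uller and Vasilescu \cite{MV}, Ambrozie, Engli\v s, and M\"uller \cite{AEM}, Ball and Bolotnikov \cite{BB}, Olofsson \cite{O}, Clou\^atre and Hartz \cite{CH}, and Abadias, Bello, and Yakubovich \cite{ABY}; the last paper also contains a uniqueness theorem. The closest precedent for our approach is due to Arazy and Engli\v s \cite{AE}, who approximate the reciprocal of the kernel by a sequence of hereditary polynomials that stays bounded on the model. All these papers impose sufficient conditions on the reciprocal of the kernel, and so does recent work such as \cite{GLTZ}.

Our main goal is to find the exact hypothesis. We call $g$ {\it determinate} if the linear system
$$
\sum_\gamma b_\gamma c_{\alpha\gamma}=0,\qquad \alpha\in\FF_n^+,
$$
has no nonzero solution with $\sum_\gamma b_\gamma|c_\gamma|<\infty$. The main result, proved in Section 1 (Theorem \ref{main}), assumes only that $\bW$ is bounded. It shows that determinacy is equivalent to each of the following properties.
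\begin{enumerate}
\item[(a)] Popescu's theorem holds after the partial sums of $g^{-1}$ are replaced by a suitable net of polynomials.
\item[(b)] A tuple $T$ has $\bW$ as universal model if and only if, for each $h\in\cH$, there is a vector $\xi$ in the Fock space with $\|T_\alpha^*h\|=\|W_\alpha^*\xi\|$ for all words $\alpha$.
\item[(c)] Minimal models are unique.
\end{enumerate}
The theorem of \cite{Po} is the special case in which the net is the sequence of partial sums. When $g$ is not determinate, we construct a tuple that has no model although the norms along each of its orbits are those of an orbit of $\bW$. Hence no criterion that tests these norms one vector at a time, as Popescu's does, can go beyond the determinate series.

In Section 2, we prove that determinacy is preserved by infinite products and by substitution. This gives an explicit model theorem for all convergent products $(1-f_1)^{-1}(1-f_2)^{-1}\cdots$, where the $f_j$ have nonnegative coefficients and $f_1$ has strictly positive linear coefficients. Already with two factors there is an example in which every net of polynomials converging to $g^{-1}$ is unbounded on $\bW$. This example is beyond the reach of admissibility, of Abel summation, and of the free analogue of the calculus in \cite{AE}.

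Section 3 concerns the series $g=k(Z_1+\cdots+Z_n)$. If the coefficients of $k$ are of Bergman type, we prove that $g$ is determinate if and only if $k$ is cyclic in the algebra $A^{-\infty}$ of analytic functions of polynomial growth on the disc. These cyclic functions were described by Korenblum \cite{K1}. In particular, $k$ must have no zeros in the disc, but this is not enough.

In Section 4, we consider $g=k(Z_1+\cdots+Z_n)$ with $b_{m+1}/b_m\to1$, and we define a closed domain $\cC_g(\cH)$ by scalar polynomial inequalities. We show that $g$ is determinate if and only if this domain consists precisely of the tuples modelled on the direct sum of a multiple of $\bW$ and a tuple of Cuntz isometries. If, moreover, $b_m$ is asymptotic to a multiple of $m^s$ with $s\ge0$, then $\cC_g(\cH)$ is the norm closure of the set of tuples having $\bW$ as universal model. Neither radial purity nor any convergence of the series for $g^{-1}$ is assumed.

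\section{Universal operator models associated with determinate series}

This section contains the definition of determinacy, the construction which shows that it is necessary, and the main theorem.

We write $\FF_n^+$ for the free monoid with generators $g_1,\ldots,g_n$ and identity $g_0$, and $|\alpha|$ for the length of a word. If $\alpha=g_{i_1}\cdots g_{i_m}$, then $T_\alpha:=T_{i_1}\cdots T_{i_m}$ and $T_\alpha^*:=(T_\alpha)^*$, while $T_{g_0}:=I$. The full Fock space $F^2(H_n)$ has the orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, with $e_{g_0}=1$, and $P$ denotes its projection onto $\CC1$. The coefficient of $Z_\alpha$ in a formal power series $\varphi$ is denoted by $\varphi_\alpha$. For a polynomial $p$ we put
$$
p(T,T^*):=\sum_\alpha p_\alpha T_\alpha T_\alpha^* .
$$

A {\it weight series} is a formal power series $g=\sum_\alpha b_\alpha Z_\alpha$ with $b_{g_0}=1$, $b_\alpha>0$, and $\sup_\alpha b_\alpha/b_{g_i\alpha}<\infty$ for each $i$. The last condition means that the weighted left creation operators, determined by
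\begin{equation}\label{W}
W_\alpha e_\gamma=\sqrt{b_\gamma/b_{\alpha\gamma}}\;e_{\alpha\gamma},
\end{equation}
are bounded. It follows from \eqref{W} that $b_\gamma\le\|W_\alpha\|^2b_{\alpha\gamma}$, that $b_\alpha W_\alpha PW_\alpha^*$ is the projection onto $\CC e_\alpha$, and that
\begin{equation}\label{diag}
p(\bW,\bW^*)e_\gamma=\frac{(pg)_\gamma}{b_\gamma}\,e_\gamma .
\end{equation}

A {\it model} for $T\in B(\cH)^n$ is an isometry $V:\cH\to F^2(H_n)\otimes\cE$ such that $VT_i^*=(W_i^*\otimes I)V$ for all $i$. Let $\cM_g(\cH)$ be the set of tuples that have a model; in the language of \cite{Po}, these are the tuples with $\bW$ as universal model. A {\it defect operator} for $T$ is an operator $D\ge0$ such that
\begin{equation}\label{defect}
\sum_{\alpha\in\FF_n^+}b_\alpha T_\alpha DT_\alpha^*=I .
\end{equation}
Series of positive operators are always taken in the strong operator topology. The next lemma is contained in \cite[Theorem 1.3]{Po} and its proof.

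\begin{lemma}\label{basic}
If $V$ is a model for $T$, then $D_V:=V^*(P\otimes I)V$ is a defect operator for $T$. If $D$ is a defect operator for $T$, then
$$
K_Dh:=\sum_\alpha\sqrt{b_\alpha}\,e_\alpha\otimes D^{1/2}T_\alpha^*h
$$
is a model for $T$, and $D_{K_D}=D$.
\end{lemma}

\begin{proof}
Define $C:\cH\to\cE$ by $1\otimes Ch=(P\otimes I)Vh$, so that $C^*C=D_V$. Since $1\otimes CT_\alpha^*h=(PW_\alpha^*\otimes I)Vh$, relation \eqref{W} gives
\begin{equation}\label{VC}
Vh=\sum_\alpha\sqrt{b_\alpha}\,e_\alpha\otimes CT_\alpha^*h .
\end{equation}
Thus $V^*V=I$ is relation \eqref{defect} for $D_V$. Conversely, \eqref{defect} makes $K_D$ an isometry, and \eqref{W} gives the intertwining relations.
\end{proof}

A model is {\it minimal} if the operator $C$ in \eqref{VC} has dense range. By \eqref{VC}, two minimal models $V,V'$ satisfy $V'=(I\otimes U)V$ for a unitary $U$ if and only if $D_V=D_{V'}$. Uniqueness of minimal models is therefore the same as uniqueness of defect operators.

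Set $\cN_T:=\bigcap_i\ker T_i^*$. By \eqref{defect}, a defect operator $D$ fixes every vector in $\cN_T$, whence
\begin{equation}\label{lower}
D\ge P_{\cN_T}.
\end{equation}

Let $\ell^1(g)$ be the space of complex families $c=(c_\gamma)_{\gamma\in\FF_n^+}$ with $\sum_\gamma b_\gamma|c_\gamma|<\infty$. For such $c$, the series
$$
(Gc)_\alpha:=\sum_{\gamma\in\FF_n^+}b_\gamma c_{\alpha\gamma},\qquad\alpha\in\FF_n^+,
$$
converge absolutely.

\begin{definition}
A weight series $g$ is {\it determinate} if $G$ is injective on $\ell^1(g)$. A tuple $T\in B(\cH)^n$ satisfies the {\it orbit condition} if for every $h\in\cH$ there is $\xi\in F^2(H_n)$ such that
\begin{equation}\label{orbit}
\|T_\alpha^*h\|=\|W_\alpha^*\xi\|,\qquad\alpha\in\FF_n^+.
\end{equation}
\end{definition}

The orbit condition is suggested by Lambert's criterion for subnormality \cite{L}. We record two simple facts. First, if $y=\sum e_\gamma\otimes y_\gamma\in F^2(H_n)\otimes\cE$ and $\xi=\sum\|y_\gamma\|e_\gamma$, then
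\begin{equation}\label{scalarize}
\|(W_\alpha^*\otimes I)y\|=\|W_\alpha^*\xi\|,\qquad\alpha\in\FF_n^+.
\end{equation}
So every tuple in $\cM_g(\cH)$ satisfies the orbit condition. Second, $\ker G$ is invariant under complex conjugation and under the translations $c\mapsto(c_{\beta\gamma})_\gamma$. Hence, if $\ker G\ne\{0\}$, then it contains a real family $c$ with $c_{g_0}=1$.

\begin{proposition}\label{counter}
Let $g$ be a weight series that is not determinate.
\begin{enumerate}
\item[(i)] Some tuple has two different defect operators.
\item[(ii)] There are a tuple $T\in B(\cH)^n$ satisfying the orbit condition and a vector $y\in\cH$ such that
\begin{equation}\label{excess}
\sum_\alpha b_\alpha\|P_{\cN_T}T_\alpha^*y\|^2>\|y\|^2 .
\end{equation}
In particular, $T\notin\cM_g(\cH)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real $c\in\ker G$ with $c_{g_0}=1$. The families $x:=|c|$ and $x':=|c|+c$ are nonnegative, belong to $\ell^1(g)$, and have the same image $u:=Gx=Gx'$. In $F^2(H_n)\otimes F^2(H_n)$, define
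$$
\eta_\alpha:=\sum_\gamma\sqrt{b_\gamma x_{\alpha\gamma}}\;e_\gamma\otimes e_{\alpha\gamma},
\qquad
\eta'_\alpha:=\sum_\gamma\sqrt{b_\gamma x'_{\alpha\gamma}}\;e_\gamma\otimes e_{\alpha\gamma}.
$$
Two of these vectors with different subscripts, primed or not, have disjoint supports. Moreover, by \eqref{W},
$$
\|\eta_\alpha\|^2=u_\alpha,\qquad
(W_\beta^*\otimes I)\eta_\alpha=\eta_{\alpha\beta},\qquad
\|(P\otimes I)\eta_\alpha\|^2=x_\alpha,
$$
and the same relations hold with $\eta'$ and $x'$ in place of $\eta$ and $x$.

Let $\cH_0$ be the closed span of the $\eta_\alpha$, and define $A\in B(\cH_0)^n$ by $A_i^*:=(W_i^*\otimes I)|_{\cH_0}$. Both the inclusion map and the isometry $\eta_\alpha\mapsto\eta_\alpha'$ are models for $A$. The quadratic forms of their defect operators take the values $x_{g_0}=1$ and $x'_{g_0}=2$ at $\eta_{g_0}$. This proves (i).

For (ii) we mix the two models. Let $L$ be the isometry on $\cH_0$ given by
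$$
L\eta_{g_0}:=\eta'_{g_0},\qquad L\eta_\alpha:=\eta_\alpha\quad(\alpha\ne g_0).
$$
For fixed $\beta$ the words $\alpha\beta$ are distinct. Hence, for a finite sum $h=\sum t_\alpha\eta_\alpha$,
$$
\|(W_\beta^*\otimes I)Lh\|^2=\sum_\alpha|t_\alpha|^2u_{\alpha\beta}=\|A_\beta^*h\|^2 .
$$
Put $\cN:=1\otimes F^2(H_n)$, a subspace annihilated by each $W_i^*\otimes I$. By continuity,
\begin{equation}\label{mix}
\|LA_\beta^*h\|=\|(W_\beta^*\otimes I)(Lh+v)\|,\qquad h\in\cH_0,\ v\in\cN,\ \beta\ne g_0 .
\end{equation}
Let $\cH$ be the closure of $L\cH_0+\cN$. By \eqref{mix}, the formula
$$
T_i^*(Lh+v):=LA_i^*h
$$
is unambiguous and defines a bounded operator on $\cH$. For $\beta\neq g_0$ we have $T_\beta^*(Lh+v)=LA_\beta^*h$. Thus \eqref{mix} shows that $\|T_\beta^*y\|=\|(W_\beta^*\otimes I)y\|$ for all $y\in\cH$ and all $\beta$. In view of \eqref{scalarize}, $T$ satisfies the orbit condition.

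Finally, take $y:=\eta'_{g_0}$, so that $T_\alpha^*y=\eta_\alpha$ for $\alpha\ne g_0$. Since $\cN\subset\cN_T$,
$$
\sum_\alpha b_\alpha\|P_{\cN_T}T_\alpha^*y\|^2\ge x'_{g_0}+\sum_{\alpha\ne g_0}b_\alpha x_\alpha=1+u_{g_0}=1+\|y\|^2 .
$$
By \eqref{defect} and \eqref{lower}, $T$ has no defect operator, and so it has no model.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a weight series $g$, the following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is determinate.
\item[(ii)] $P$ belongs to the $w^*$-closed span of $\{W_\alpha W_\alpha^*:\alpha\in\FF_n^+\}$.
\item[(iii)] There is a net of polynomials $(p_\lambda)$ such that, for every Hilbert space $\cH$, a tuple $T$ belongs to $\cM_g(\cH)$ if and only if
$$
\Delta(T):=\text{\rm WOT-}\lim_\lambda p_\lambda(T,T^*)\ \text{ exists},\quad
\Delta(T)\ge0,\quad \sum_\alpha b_\alpha T_\alpha\Delta(T)T_\alpha^*=I .
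$$
\item[(iv)] For every $\cH$, the set $\cM_g(\cH)$ consists exactly of the tuples satisfying the orbit condition.
\item[(v)] No tuple has more than one defect operator.
\end{enumerate}
A net has the property in {\rm(iii)} if and only if $p_\lambda(\bW,\bW^*)\to P$ in the $w^*$-topology. In that case $p_\lambda\to g^{-1}$ coefficientwise, and $\Delta(T)$ is the defect operator of each $T\in\cM_g(\cH)$.
\end{theorem}

\begin{proof}
(i)$\iff$(ii). The $w^*$-continuous functionals on the algebra of diagonal operators are the maps
$$
\omega_c(X)=\sum_\gamma b_\gamma c_\gamma\langle Xe_\gamma,e_\gamma\rangle,\qquad c\in\ell^1(g).
$$
We have $\omega_c(W_\alpha W_\alpha^*)=(Gc)_\alpha$ and $\omega_c(P)=c_{g_0}$. By the Hahn--Banach theorem, (ii) means that $c_{g_0}=0$ for all $c\in\ker G$. As noted above, this is equivalent to $\ker G=\{0\}$.

(ii)$\implies$(iii) and (v). Let $(p_\lambda)$ be any net with $p_\lambda(\bW,\bW^*)\to P$ in the $w^*$-topology. If $V$ is a model for $T$, then
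$$
p_\lambda(T,T^*)=V^*\big(p_\lambda(\bW,\bW^*)\otimes I\big)V\longrightarrow D_V
$$
in the same topology. The left side does not depend on $V$, so Lemma \ref{basic} gives both (iii) and (v).

(ii)$\implies$(iv). Keep the same net, and let $T$ satisfy the orbit condition. If $h$ and $\xi$ are related by \eqref{orbit}, then
$$
\langle p_\lambda(T,T^*)h,h\rangle=\langle p_\lambda(\bW,\bW^*)\xi,\xi\rangle\longrightarrow\|P\xi\|^2\in[0,\|h\|^2].
$$
By polarization, $p_\lambda(T,T^*)$ converges weakly to a positive contraction $D$, and $\langle Dh,h\rangle=\|P\xi\|^2$ for every such pair. The vectors $T_\alpha^*h$ and $W_\alpha^*\xi$ are again related by \eqref{orbit}. Therefore
$$
\sum_\alpha b_\alpha\langle DT_\alpha^*h,T_\alpha^*h\rangle=\sum_\alpha b_\alpha\|PW_\alpha^*\xi\|^2=\|\xi\|^2=\|h\|^2 .
$$
So $D$ is a defect operator and $T\in\cM_g(\cH)$. The other inclusion follows from \eqref{scalarize}.

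Each of (iv) and (v) implies (i), by Proposition \ref{counter}.

(iii)$\implies$(ii). Apply (iii) to $T=\bW\otimes I_{\ell^2}$. Both $\Delta(T)$ and $P\otimes I$ are defect operators for $T$, and $\Delta(T)\ge P\otimes I$ by \eqref{lower}. Subtracting the two relations \eqref{defect} gives $\Delta(T)=P\otimes I$. Weak operator convergence of $p_\lambda(\bW,\bW^*)\otimes I_{\ell^2}$ to $P\otimes I_{\ell^2}$ is the same as $w^*$-convergence of $p_\lambda(\bW,\bW^*)$ to $P$.

We have also identified the nets that can be used in (iii). For any of them, \eqref{diag} shows that $p_\lambda g\to1$ coefficientwise, and hence $p_\lambda\to g^{-1}$ coefficientwise.
\end{proof}

\begin{remark}
If $g$ is admissible and $p_N$ are the partial sums of $g^{-1}$, then $p_N(\bW,\bW^*)$ is bounded and, by \eqref{diag}, converges to $P$. Thus admissible series are determinate, and (iii) with this sequence is \cite[Theorem 1.12]{Po}.

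In the other direction, suppose that $\cM_g(\cH)$ can be described, for all $\cH$, by requiring that $(\|T_\alpha^*h\|)_\alpha\in\Omega$ for every $h\in\cH$, where $\Omega$ is some fixed set of families. Since $\bW$ has a model, $\Omega$ contains every family $(\|W_\alpha^*\xi\|)_\alpha$. Hence (iv) holds and $g$ is determinate. For the remaining weight series no such description exists, and we offer no substitute for the criterion of Lemma \ref{basic}.
\end{remark}

\section{Products and compositions of determinate series}

Here we construct determinate series with no symmetry assumption, and we show that nets cannot be avoided in Theorem \ref{main}.

Write $\varphi\preceq\psi$ if $\varphi_\alpha\le\psi_\alpha$ for all $\alpha$. For $\psi\succeq0$, let $\dom\psi$ be the set of families $c$ for which all the series
$$
(G_\psi c)_\alpha:=\sum_\gamma\psi_\gamma c_{\alpha\gamma},\qquad\alpha\in\FF_n^+,
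$$
converge absolutely. We call $\psi$ determinate if $G_\psi$ is injective on $\dom\psi$. For a weight series we have $\dom g=\ell^1(g)$, so the two definitions agree. If $\varphi,\psi\succeq0$ and $c\in\dom\psi\cap\dom(\varphi\psi)$, Fubini's theorem gives
\begin{equation}\label{fubini}
G_\psi c\in\dom\varphi\quad\text{and}\quad G_{\varphi\psi}c=G_\varphi G_\psi c .
\end{equation}

\begin{theorem}\label{permanence}
Let $f\succeq0$ be a formal power series with zero constant term.
\begin{enumerate}
\item[(i)] The series $(1-f)^{-1}$ is determinate.
\item[(ii)] If $k$ is a determinate weight series in one variable, then $k(f)$ is determinate.
\item[(iii)] Let $\psi_1,\psi_2,\ldots\succeq0$ be determinate series with constant term $1$. If the product $\psi=\psi_1\psi_2\cdots$ is finite or converges coefficientwise, then $\psi$ is determinate.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The series $\psi=(1-f)^{-1}$ satisfies $\psi=1+f\psi$. By \eqref{fubini}, $c=G_\psi c-G_fG_\psi c$ for $c\in\dom\psi$.

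(ii) Write $k=\sum\kappa_mz^m$, where $\kappa_m\le C\kappa_{m+1}$, and put $\psi=k(f)$. Then $f^j\psi\preceq C^j\psi$. Let $c\in\dom\psi$ satisfy $G_\psi c=0$. Fix $\alpha$ and set $y_m:=(G_{f^m}c)_\alpha$. We have $\sum\kappa_m|y_m|\le(G_\psi|c|)_\alpha<\infty$ and
$$
\sum_m\kappa_my_{m+j}=(G_{f^j\psi}c)_\alpha=(G_{f^j}G_\psi c)_\alpha=0,\qquad j\ge0 .
$$
Since $k$ is determinate, $c_\alpha=y_0=0$.

(iii) A finite product may be continued by factors equal to $1$. Put $t_0:=\psi$ and
$$
t_j:=(\psi_1\cdots\psi_j)^{-1}\psi=\psi_{j+1}\psi_{j+2}\cdots .
$$
Then $0\preceq t_j\preceq\psi$, $t_{j-1}=\psi_jt_j$, and $t_j\to1$ coefficientwise. Let $c\in\dom\psi$ satisfy $G_\psi c=0$. As $G_{t_{j-1}}c=G_{\psi_j}G_{t_j}c$, induction gives $G_{t_j}c=0$ for all $j$. By dominated convergence, $c_\alpha=\lim_j(G_{t_j}c)_\alpha=0$.
\end{proof}

For products of factors as in (i), the defect operator can be computed one factor at a time.

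\begin{corollary}\label{product}
Let $f_1,f_2,\ldots\succeq0$ have zero constant terms, and let $(f_1)_{g_i}>0$ for all $i$. Suppose that $g=(1-f_1)^{-1}(1-f_2)^{-1}\cdots$ converges coefficientwise. Then $g$ is a determinate weight series. A tuple $T$ belongs to $\cM_g(\cH)$ if and only if the recursion
$$
\Delta_0:=I,\qquad\Delta_j:=\Delta_{j-1}-\sum_\alpha(f_j)_\alpha T_\alpha\Delta_{j-1}T_\alpha^*
$$
defines positive operators whose strong limit satisfies \eqref{defect}.
\end{corollary}

\begin{proof}
With $t_j$ as above, we have $t_{j-1}=t_j+f_jt_{j-1}$. In particular $g\succeq f_1g$, so $b_{g_i\alpha}\ge(f_1)_{g_i}b_\alpha$ and $g$ is a weight series. It is determinate by Theorem \ref{permanence}. If $D$ is a defect operator for $T$, induction gives $\Delta_j=\sum_\alpha(t_j)_\alpha T_\alpha DT_\alpha^*$, and these operators decrease to $D$. The converse follows from Lemma \ref{basic}.
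\end{proof}

\begin{example}\label{nosequence}
Let $n=2$ and $g:=(1-f_1)^{-1}(1-f_2)^{-1}$, where
$$
f_1:=Z_1+Z_2+\sum_{N\ge1}NZ_2Z_1^NZ_2,\qquad f_2:=\sum_{m\ge1}2^mZ_1^m .
$$
This series is free holomorphic near the origin, and Corollary \ref{product} describes $\cM_g(\cH)$. We claim that $\|p_\lambda(\bW,\bW^*)\|\to\infty$ for every net of polynomials converging coefficientwise to $g^{-1}=\sum a_\alpha Z_\alpha$.

At a word ending in $g_2$, the series $g$ and $(1-f_1)^{-1}$ have the same coefficient. Thus
$$
b_{g_1^jg_2}=1,\qquad b_{g_1^jg_2g_1^Ng_2}=N+1,\qquad j\ge0,\ N\ge1 .
$$
Let $p$ be a polynomial and $\gamma=g_1^mg_2g_1^Ng_2$. By \eqref{diag},
$$
\Big|\langle p(\bW,\bW^*)e_\gamma,e_\gamma\rangle-\sum_{j=0}^mp_{g_1^j}\Big|\le\frac1{N+1}\sum_\beta|p_\beta| .
$$
Letting $N\to\infty$, we get $\|p(\bW,\bW^*)\|\ge|\sum_{j\le m}p_{g_1^j}|$. Setting $Z_2=0$ in $g^{-1}$ gives $(1-f_2)(1-Z_1)$, so $\sum_{j\le m}a_{g_1^j}=-2^m$ for $m\ge1$. Hence $\liminf_\lambda\|p_\lambda(\bW,\bW^*)\|\ge2^m$ for every $m$, which proves the claim.

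Consequently $g$ is not admissible and, by the uniform boundedness principle, no sequence can serve as the net in Theorem \ref{main}. Abel summation fails too. For $m\ge2$, the operator $\sum_{|\alpha|=m}a_\alpha W_\alpha W_\alpha^*$ multiplies $e_{g_1^mg_2}$ by $-2^{m-1}$, so $\sum_mr^m\sum_{|\alpha|=m}a_\alpha W_\alpha W_\alpha^*$ diverges for $r>1/2$.
\end{example}

\section{Weights of Bergman type and cyclic functions}

We now express determinacy in terms of function theory on the unit disc $\DD$. For the rest of the paper, $k=\sum_{m\ge0}b_mz^m$ is a weight series in one variable and
$$
g=k(Z_1+\cdots+Z_n),\qquad\text{that is,}\quad b_\alpha=b_{|\alpha|}.
$$

\begin{lemma}\label{radial}
The series $g$ is determinate if and only if $k$ is determinate.
\end{lemma}

\begin{proof}
One implication is Theorem \ref{permanence}(ii). Conversely, if $(c_m)\in\ell^1(k)$ is a nonzero element of $\ker G_k$, then the family equal to $c_m$ at $g_1^m$ and to $0$ at all other words is a nonzero element of $\ker G_g$.
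\end{proof}

For $q>0$, let $A^{-q}$ be the space of analytic functions on $\DD$ with
$$
\|\varphi\|_{-q}:=\sup_{z\in\DD}(1-|z|)^q|\varphi(z)|<\infty,
$$
and let $A^{-\infty}:=\bigcup_qA^{-q}$. A function $\varphi\in A^{-\infty}$ is {\it cyclic} if $\|1-p_j\varphi\|_{-q}\to0$ for some $q$ and some polynomials $p_j$. A cyclic function has no zeros in $\DD$. Korenblum \cite{K1} proved that a zero-free function is cyclic exactly when its $\kappa$-singular measure vanishes. We shall use only the following known facts.
\begin{enumerate}
\item[(C1)] If $\varphi,\psi\in A^{-\infty}$, then $\varphi\psi$ is cyclic if and only if both factors are cyclic. Indeed, $\|\varphi\psi\|_{-q-q'}\le\|\varphi\|_{-q}\|\psi\|_{-q'}$, and each element of $A^{-q}$ is a limit of polynomials in $A^{-q-1}$.
\item[(C2)] Bounded outer functions are cyclic, by Beurling's theorem. A singular inner function is cyclic if and only if its measure vanishes on all Beurling--Carleson sets (Korenblum \cite{K2}, Roberts \cite{R}). In particular, it is not cyclic if the measure has an atom.
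\item[(C3)] If $\varphi\in A^{-q}$ is cyclic and $s>q$, then $\|1-p_j\varphi\|_{-s}\to0$ for some polynomials $p_j$ (Brown and Korenblum \cite{BK}).
\end{enumerate}

\begin{definition}
The series $k$ is of {\it Bergman type} if there are $C\ge1$ and $s>0$ such that
\begin{equation}\label{bergman}
|b_{m+1}-b_m|\le\frac{Cb_m}{m+1}\quad\text{and}\quad
\frac{b_j}{(j+1)^s}\le\frac{Cb_m}{(m+1)^s},\qquad 0\le j\le m .
\end{equation}
\end{definition}

Examples are $(1-z)^{-1-s}$ and $\sum(m+1)^sz^m$, where $s>0$. Condition \eqref{bergman} is unaffected by changing finitely many weights, and it makes no reference to $1/k$.

\begin{theorem}\label{cyclic}
If $k$ is of Bergman type, then $g$ is determinate if and only if $k$ is cyclic in $A^{-\infty}$.
\end{theorem}

\begin{proof}
By Lemma \ref{radial}, we may take $n=1$. The constants implicit in $\lesssim$ depend only on $k$. Since $1+\frac C{m+1}\le\big(\frac{m+2}{m+1}\big)^C$, the first inequality in \eqref{bergman} gives
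\begin{equation}\label{growth}
b_j\le b_m\Big(\frac{j+1}{m+1}\Big)^C,\qquad j\ge m .
\end{equation}
In particular, $b_j\le(j+1)^C$ and $k\in A^{-\infty}$.

Suppose that $k$ is determinate. Let $\cB$ be the Hilbert space of power series with $\|\varphi\|_\cB^2=\sum|\varphi_m|^2(m+1)^{-2C-2}<\infty$. It contains every $z^jk$. Its continuous functionals have the form $\varphi\mapsto\sum c_m\varphi_m$ with $\sum|c_m|^2(m+1)^{2C+2}<\infty$, and then $c\in\ell^1(k)$ by the Cauchy--Schwarz inequality. The value of such a functional at $z^jk$ is $(Gc)_j$. Hence the polynomial multiples of $k$ are dense in $\cB$. As $\|\varphi\|_{-C-2}\lesssim\|\varphi\|_\cB$, the function $k$ is cyclic.

Conversely, suppose that $k$ is cyclic. Decreasing $s$, we may assume that $s<1/2$. The function $f:=(1-z)k$ is cyclic by (C1) and (C2), and $|f_j|\lesssim b_j/(j+1)$. Put $r_m:=1-\frac1{m+2}$, and let $M_2(r,\varphi)$ be the quadratic mean of $\varphi$ on the circle of radius $r$. Using \eqref{bergman} for $j\le m$ and \eqref{growth} for $j>m$, we obtain
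\begin{equation}\label{mean}
\begin{split}
\frac{M_2(r_m,f)^2}{b_m^2}
&\lesssim\frac1{(m+1)^{2s}}\sum_{j\le m}(j+1)^{2s-2}
+\frac1{(m+1)^{2C}}\sum_{j>m}(j+1)^{2C-2}r_m^{2j}\\
&\lesssim(m+1)^{-2s}+(m+1)^{-1}\lesssim(m+1)^{-2s}.
\end{split}
\end{equation}

Let $X$ be the space of power series with $\|\varphi\|_X:=\sup_m|\varphi_m|/b_m<\infty$. Since $f$ has no zeros and $f(0)=1$, the powers $f^t$ are defined. For $0\le t\le1$, H\"older's inequality and $M_2(r,f)\ge1$ give $M_2(r,f^t)\le M_2(r,f)$. Also $r_m^{-m}\le e$, so
$$
|(\varphi f^t)_m|\le e\,M_2(r_m,\varphi f^t)\le e\,(m+2)^s\|\varphi\|_{-s}M_2(r_m,f).
$$
Together with \eqref{mean}, this yields
\begin{equation}\label{room}
\|\varphi f^t\|_X\lesssim\|\varphi\|_{-s},\qquad\varphi\in A^{-s},\ 0\le t\le1 .
\end{equation}

Let $c\in\ell^1(k)$ satisfy $Gc=0$. The functional $\Lambda(\varphi):=\sum c_m\varphi_m$ is bounded on $X$ and vanishes on $\CC[z]k$, hence on $\CC[z]f$. We remove the factor $f$ in small fractional powers, a device that goes back to Shapiro \cite{S}. Choose an integer $N$ such that $f^{1/N}\in A^{-s/2}$. This function is cyclic by (C1), so (C3) provides polynomials $p_j$ with $\|1-p_jf^{1/N}\|_{-s}\to0$. Suppose that $0\le l<N$ and that $\Lambda$ vanishes on $\CC[z]f^{(l+1)/N}$. For any polynomial $p$, relation \eqref{room} gives
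$$
\Lambda(pf^{l/N})=\Lambda\big(p\,(1-p_jf^{1/N})f^{l/N}\big)\longrightarrow0\qquad(j\to\infty).
$$
Thus $\Lambda$ vanishes on $\CC[z]f^{l/N}$. After $N$ steps we find that $\Lambda$ vanishes on $\CC[z]$, so $c=0$.
\end{proof}

\begin{corollary}\label{invertible}
If $k$ is of Bergman type and $1/k\in A^{-\infty}$, then $g$ is determinate.
\end{corollary}

\begin{proof}
Apply (C1) to $k\cdot(1/k)=1$.
\end{proof}

For comparison, if $b_{m+1}/b_m\to1$, then $\|\sum_{|\alpha|=m}W_\alpha W_\alpha^*\|\ge1$ by \eqref{diag}. In that case admissibility forces the Taylor coefficients of $1/k$ to be bounded.

\begin{example}
The weights $b_0=1$ and $b_m=4m$, $m\geq1$, correspond to $k=(1+z)^2/(1-z)^2$. By Corollary \ref{invertible}, $g$ is determinate. It is not admissible, because $1/k(z)=k(-z)$ has unbounded coefficients.
\end{example}

\begin{example}
For $0<\theta\le1$ and $\epsilon>0$, put
$$
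h(z):=\exp\big(\epsilon-\epsilon(1+z)^{-\theta}\big),\qquad k(z):=\frac{h(z)}{(1-z)^2}.
$$
The function $h$ has real coefficients, $h(0)=1$, and $|h|\le e^\epsilon$. The number $b_m/(m+1)$ is the $m$-th Fej\'er mean of $h$ at the point $1$, and $b_m-b_{m-1}$ is the $m$-th partial sum there. As $\epsilon\to0$, we have $h\to1$ uniformly on the right half of the circle and in $L^1$ on the left half, where the Fej\'er kernels are uniformly bounded. So we can fix $\epsilon$ such that $\frac12\le b_m/(m+1)\le2$ for all $m$. The partial sums converge, since $h$ is analytic near $1$. Hence $k$ is a weight series of Bergman type.

If $\theta<1$, then $(1+z)^{-\theta}\in H^1$ and $h$ is outer. By (C1), (C2), and Theorem \ref{cyclic}, $g$ is determinate, although $1/k\notin A^{-\infty}$. If $\theta=1$, then $h$ is a multiple of the singular inner function of a point mass at $-1$. In this case $g$ is not determinate, although $k$ has no zeros in $\DD$.
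\end{example}

\begin{example}
Let $k_s:=\sum(m+1)^sz^m$, where $s$ is real. The corresponding series $g$ is denoted by $\xi_s$ in \cite{Po}. We show that {\it $\xi_s$ is determinate if and only if $s\le2$}. In particular, the statement in \cite[Section 1]{Po2} that $\xi_s$ is admissible for all real $s$ fails for $s>2$. We use the classical Abel sum
$$
\lim_{r\to1}k_s(-r)=(1-2^{s+1})\zeta(-s),
$$
which is nonnegative for $0<s\le2$ and negative for $2<s<4$.

For $2<s<4$, it follows that $k_s$ has a zero in $(-1,0)$. Since $k_{s+1}=(zk_s)'$, Rolle's theorem extends this to all $s>2$. So $k_s$ is not cyclic for $s>2$.

For $s\le0$, the series $\xi_s$ is admissible by \cite[Section 4]{Po}. For $0<s\le2$, it suffices by Corollary \ref{invertible} to show that $F:=(1-z)^2k_s$ has positive real part, since then $1/F\in A^{-1}$. We have $F_0=1$ and $F_m=(m+1)^s-2m^s+(m-1)^s$ for $m\ge1$. If $s\le1$, the latter coefficients are nonpositive and their sum is at least $-1$, so $\operatorname{Re}F\ge1-|z|$. If $1<s\le2$, the sequence
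$$
F_{m+1}=s(s-1)\int_0^1\!\!\int_0^1(m+u+v)^{s-2}\,du\,dv,\qquad m\ge0,
$$
is completely monotone. It is therefore the moment sequence of a nonzero positive measure $\mu$ on $[0,1]$, and
$$
\operatorname{Re}F(z)=1+\int\operatorname{Re}\frac z{1-tz}\,d\mu(t)>1-\int\frac{d\mu(t)}{1+t}=4\lim_{r\to1}k_s(-r)\ge0 .
$$
\end{example}

\section{Closed noncommutative domains and dilations}

In this last section we allow a Cuntz summand in the model, and we describe the norm closure of $\cM_g(\cH)$. We assume throughout that $g=k(Z_1+\cdots+Z_n)$ is {\it normalized}, that is, $b_{m+1}/b_m\to1$.

For $T\in B(\cH)^n$, let $\Phi_T(X):=\sum_iT_iXT_i^*$. Define the norm-closed set
$$
\cC_g(\cH):=\big\{T:\ p(\Phi_T)(I)\ge0\ \text{ for all }p\in{\mathbb R}[z]\text{ with }pk\succeq0\big\}.
$$
By {\it Cuntz isometries} we mean isometries $U_1,\ldots,U_n$ on a space $\cK$ with $\sum_iU_iU_i^*=I$. Let $\tM_g(\cH)$ be the set of tuples $T$ for which there are Cuntz isometries $U_i$ and an isometry $V=(V_0,V_1):\cH\to(F^2(H_n)\otimes\cE)\oplus\cK$ such that
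$$
VT_i^*=\big((W_i^*\otimes I)\oplus U_i^*\big)V,\qquad i=1,\ldots,n .
$$
Either summand may be absent. The following lemma is a standard construction; compare \cite{MV} and \cite{ABY}.

\begin{lemma}\label{DQ}
A tuple $T$ belongs to $\tM_g(\cH)$ if and only if there are operators $D,Q\ge0$ such that
\begin{equation}\label{riesz}
I=\sum_{m\ge0}b_m\Phi_T^m(D)+Q,\qquad\Phi_T(Q)=Q .
\end{equation}
\end{lemma}

\begin{proof}
Given $V$, take $D=V_0^*(P\otimes I)V_0$ and $Q=V_1^*V_1$. Given $D$ and $Q$, the formula $Y_i^*Q^{1/2}h:=Q^{1/2}T_i^*h$ defines operators on $\overline{Q\cH}$ with $\sum_iY_iY_i^*=I$. The minimal isometric dilation of such a tuple consists of Cuntz isometries $U_i$, and $U_i^*$ extends $Y_i^*$ \cite{Po-isometric}. Take $V_1=Q^{1/2}$, and define $V_0$ by the formula for $K_D$ in Lemma \ref{basic}.
\end{proof}

\begin{theorem}\label{dilation}
We always have $\tM_g(\cH)\subset\cC_g(\cH)$. Equality holds for every Hilbert space $\cH$ if and only if $g$ is determinate.
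\end{theorem}

\begin{proof}
For $p\in{\mathbb R}[z]$, the sequence $\widehat p:=((pk)_m/b_m)_{m\ge0}$ converges to $p(1)$. By \eqref{diag}, $p(\Phi_\bW)(I)e_\gamma=\widehat p_{|\gamma|}e_\gamma$, while $p(\Phi_U)(I)=p(1)I$ for Cuntz isometries. Both operators are positive when $pk\succeq0$, and the inclusion follows by compression.

Suppose that $g$ is not determinate, and take $T$ and $y$ from Proposition \ref{counter}(ii). The orbit condition implies that $T\in\cC_g(\cH)$. If \eqref{riesz} held, we would have $Qv=\Phi_T(Q)v=0$, and hence $Dv=v$, for each $v\in\cN_T$. Then $D\ge P_{\cN_T}$, and \eqref{riesz} would contradict \eqref{excess}. So $T\notin\tM_g(\cH)$.

Now let $g$, and hence $k$, be determinate. Put $\cX:=\ell^1(k)\oplus\CC$ if $\sum b_m=\infty$, and $\cX:=\ell^1(k)\oplus\{0\}$ otherwise. Define
$$
\Gamma(x,\tau)_j:=\sum_mb_mx_{m+j}+\tau,\qquad j\ge0 .
$$
The map $\Gamma$ is injective on $\cX$. If $\sum b_m<\infty$, this is determinacy. If $\sum b_m=\infty$ and $\Gamma(x,\tau)=0$, then $(x_{m+1}-x_m)_m\in\ker G_k$. So $x$ is a constant sequence in $\ell^1(k)$, which forces $x=0$ and then $\tau=0$.

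Let $T\in\cC_g(\cH)$ and $h\in\cH$, and put $u_j(h):=\langle\Phi_T^j(I)h,h\rangle$. The sequences $\widehat p$ form a subspace $\cL$ of the space of real convergent sequences, and $\cL$ contains the constants. The functional $\widehat p\mapsto\sum_jp_ju_j(h)$ is well defined and positive on $\cL$. It therefore has a positive extension to all convergent sequences, which we can write as
$$
(v_m)\mapsto\sum_mb_mx_mv_m+\tau\lim_mv_m,\qquad 0\le x\in\ell^1(k),\ \tau\ge0 .
$$
Taking $p=z^j$ gives $u(h)=\Gamma(x,\tau)$. If $\sum b_m<\infty$, we add $\tau/\sum b_m$ to every $x_m$ and replace $\tau$ by $0$. In both cases, $u(h)=\Gamma(x(h),\tau(h))$ for a unique element of $\cX$, and this element is nonnegative.

By polarization, each sequence $(\langle\Phi_T^j(I)h,h'\rangle)_j$ belongs to $\Gamma\cX$, and its preimage is sesquilinear in $(h,h')$. Since $x_0(h)$ and $\tau(h)$ lie between $0$ and $u_0(h)=\|h\|^2$, there are positive contractions $D$ and $Q$ with
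$$
\langle Dh,h\rangle=x_0(h),\qquad\langle Qh,h\rangle=\tau(h).
$$
We have $\sum_iu_j(T_i^*h)=u_{j+1}(h)$, so the injectivity of $\Gamma$ gives
$$
\sum_ix_m(T_i^*h)=x_{m+1}(h),\qquad\sum_i\tau(T_i^*h)=\tau(h).
$$
Thus $x_m(h)=\langle\Phi_T^m(D)h,h\rangle$ and $\Phi_T(Q)=Q$. The identity $u_0(h)=\sum b_mx_m(h)+\tau(h)$ is now \eqref{riesz}, and Lemma \ref{DQ} applies.
\end{proof}

The distinction between $\sum b_m<\infty$ and $\sum b_m=\infty$ appears, for narrower classes of kernels, in \cite{CH} and \cite{ABY}. The conclusion of part (ii) below was obtained in \cite[Theorem 5.5]{Po} for series such that $\sum a_\alpha W_\alpha W_\alpha^*$ converges in norm.

\begin{corollary}
Let $g$ be normalized and determinate.
\begin{enumerate}
\item[(i)] If $\sum b_m<\infty$, then $\cM_g(\cH)=\cC_g(\cH)$.
\item[(ii)] If $\sum b_m=\infty$, then the norm-closed span of $\{W_\alpha W_\beta^*\}$ contains all compact operators.
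\item[(iii)] If $\sup_{j\le m}b_j/b_m<\infty$, in particular if $k$ is of Bergman type, then $T\in\cM_g(\cH)$ if and only if $T\in\cC_g(\cH)$ and $\Phi_T^m(I)\to0$ strongly.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), the preceding proof gives $Q=0$. In case (ii), the injectivity of $\Gamma$ says that $\cL$ has zero annihilator, so it is dense in the space of real convergent sequences. Hence $P$ is a norm limit of operators $p(\Phi_\bW)(I)$, and the operators $W_\alpha PW_\beta^*$ span a dense subspace of the compact operators. In case (iii), the operators $\Phi_\bW^m(I)$ are uniformly bounded and vanish on $e_\gamma$ for $|\gamma|<m$. They tend strongly to zero, which proves necessity. For sufficiency, note that $Q=\Phi_T^m(Q)\le\Phi_T^m(I)$ in \eqref{riesz}.
\end{proof}

The von Neumann inequality of \cite{Po} is stated on the norm closure of $\cM_g(\cH)$. We identify this closure for weights of power growth, without assuming that $\cM_g(\cH)$ is invariant under $T\mapsto rT$.

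\begin{theorem}\label{closure}
Suppose that $b_m/(m+1)^s$ has a finite positive limit for some $s\ge0$. Then the norm closure of $\cM_g(\cH)$ is $\tM_g(\cH)$. Consequently, this closure equals $\cC_g(\cH)$ for every $\cH$ if and only if $g$ is determinate.
\end{theorem}

\begin{proof}
Let $T^{(l)}\in\cM_g(\cH)$ converge in norm to $T$. Write $\Phi_l$ and $\Phi$ for the corresponding maps, and let $D_l$ be a defect operator for $T^{(l)}$. Since $0\le D_l\le I$, a subnet converges weakly to some $D\geq 0$. Along it, $\Phi_l^m(D_l)\to\Phi^m(D)$ weakly for each $m$, so $B:=\sum b_m\Phi^m(D)\le I$. With $b_{-1}:=0$, we have
$$
I-\Phi_l(I)=\sum_{m\ge0}(b_m-b_{m-1})\Phi_l^m(D_l).
$$
The sum over $m>N$ has norm at most $\sup_{m>N}|1-b_{m-1}/b_m|$, uniformly in $l$. We may therefore pass to the limit and obtain $I-\Phi(I)=B-\Phi(B)$. Thus \eqref{riesz} holds with $Q=I-B$, and $T\in\tM_g(\cH)$.

For the reverse inclusion, we first show that $k(z)$ is approximately a positive multiple of $k(\rho z)$. Put $\sigma:=s+1$ and $(1-z)^{-\sigma}=\sum\beta_mz^m$. The sequence $\beta_m$ is nondecreasing, and $L_m:=b_m/\beta_m$ has a finite positive limit. For $0<\rho<1$, set
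$$
w(z):=\frac{1-\rho z}{1-z},\qquad d:=w^\sigma=\sum d_jz^j,\qquad d(z)k(\rho z)=\sum b'_mz^m .
$$
Since $\log w=\sum_{j\ge1}(1-\rho^j)z^j/j$, we have $0\preceq w^t\preceq(1-z)^{-t}$ for $t\ge0$. Hence the derivative of $d$ satisfies
$$
\sigma(1-\rho)\,w^{\sigma-1}(1-z)^{-2}\preceq\sigma(1-\rho)(1-z)^{-\sigma-1},
$$
which gives $0\le d_j\le(1-\rho)\beta_j$ for $j\ge1$. Let $\pi_{m,i}:=d_{m-i}\rho^i\beta_i/\beta_m$ for $0\le i\le m$. These numbers are nonnegative, and they sum to $1$ over $i$ because $d(z)(1-\rho z)^{-\sigma}=(1-z)^{-\sigma}$. Also $\pi_{m,i}\le(1-\rho)\beta_i$ for $i<m$. Therefore, for all $m$ and $N$,
$$
\frac{|b'_m-b_m|}{\beta_m}=\Big|\sum_{i<m}\pi_{m,i}(L_i-L_m)\Big|
\le(1-\rho)\Big(\sup_jL_j\Big)\sum_{i<N}\beta_i+\sup_{i,j\ge N}|L_i-L_j| .
$$
It follows that $\epsilon_\rho:=\sup_m|b'_m/b_m-1|\to0$ as $\rho\to1$.

Now let $T$ satisfy \eqref{riesz}, write $\Phi=\Phi_T$, and take $\rho$ with $\epsilon_\rho<1$. Define
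$$
A_\rho:=\sum_mb'_m\Phi^m(D)+Q,\qquad D_\rho:=\sum_jd_j\Phi^j(D)+\frac{Q}{k(\rho)} .
$$
Both series converge, since $0\le d_j\le b'_j\le2b_j$. By \eqref{riesz}, $\|A_\rho-I\|\le\epsilon_\rho$. Rearranging series with positive terms, we find
$$
\sum_mb_m\rho^m\Phi^m(D_\rho)=A_\rho .
$$
Hence $A_\rho^{-1/2}D_\rho A_\rho^{-1/2}$ is a defect operator for the tuple
$$
T_i^{(\rho)}:=\sqrt\rho\,A_\rho^{-1/2}T_iA_\rho^{1/2},\qquad i=1,\ldots,n .
$$
So $T^{(\rho)}\in\cM_g(\cH)$, and $T^{(\rho)}\to T$ in norm as $\rho\to1$. The last assertion follows from Theorem \ref{dilation}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABY} L.~Abadias, G.~Bello, and D.~Yakubovich, Operator inequalities, functional models and ergodicity, {\it J. Math. Anal. Appl.} {\bf 498} (2021); arXiv:1908.05032.

\bibitem{Ag1} J.~Agler, The Arveson extension theorem and coanalytic models, {\it Integral Equations Operator Theory} {\bf 5} (1982), 608--631.

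\bibitem{Ag2} J.~Agler, Hypercontractions and subnormality, {\it J. Operator Theory} {\bf 13} (1985), 203--217.

\bibitem{AEM} C.-G.~Ambrozie, M.~Engli\v s, and V.~M\"uller, Operator tuples and analytic models over general domains in $\CC^n$, {\it J. Operator Theory} {\bf 47} (2002), 287--302.

\bibitem{AE} J.~Arazy and M.~Engli\v s, Analytic models for commuting operator tuples on bounded symmetric domains, {\it Trans. Amer. Math. Soc.} {\bf 355} (2003), 837--864.

\bibitem{BB} J.~A.~Ball and V.~Bolotnikov, Weighted Hardy spaces: shift invariant and coinvariant subspaces, linear systems and operator model theory, {\it Acta Sci. Math. (Szeged)} {\bf 79} (2013), 623--686.

\bibitem{BK} L.~Brown and B.~Korenblum, Cyclic vectors in $A^{-\infty}$, {\it Proc. Amer. Math. Soc.} {\bf 102} (1988), 137--138.

\bibitem{B} J.~W.~Bunce, Models for $n$-tuples of noncommuting operators, {\it J. Funct. Anal.} {\bf 57} (1984), 21--30.

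\bibitem{CH} R.~Clou\^atre and M.~Hartz, Multiplier algebras of complete Nevanlinna--Pick spaces: dilations, boundary representations and hyperrigidity, {\it J. Funct. Anal.} {\bf 274} (2018), 1690--1738.

\bibitem{F} A.~E.~Frazho, Models for noncommuting operators, {\it J. Funct. Anal.} {\bf 48} (1982), 1--11.

\bibitem{GLTZ} C.~Gu, S.~Luo, G.~Tsikalas, and M.~Zhou, When do kernels admit characteristic functions?, arXiv:2607.27799.

\bibitem{K1} B.~Korenblum, A Beurling-type theorem, {\it Acta Math.} {\bf 138} (1977), 265--293.

\bibitem{K2} B.~Korenblum, Cyclic elements in some spaces of analytic functions, {\it Bull. Amer. Math. Soc.} {\bf 5} (1981), 317--318.

\bibitem{L} A.~Lambert, Subnormality and weighted shifts, {\it J. London Math. Soc.} (2) {\bf 14} (1976), 476--480.

\bibitem{MV} V.~M\"uller and F.-H.~Vasilescu, Standard models for some commuting multioperators, {\it Proc. Amer. Math. Soc.} {\bf 117} (1993), 979--989.

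\bibitem{O} A.~Olofsson, Parts of adjoint weighted shifts, {\it J. Operator Theory} {\bf 74} (2015), 249--280.

\bibitem{Po-isometric} G.~Popescu, Isometric dilations for infinite sequences of noncommuting operators, {\it Trans. Amer. Math. Soc.} {\bf 316} (1989), 523--536.

\bibitem{Po-Berezin} G.~Popescu, Noncommutative Berezin transforms and multivariable operator model theory, {\it J. Funct. Anal.} {\bf 254} (2008), 1003--1057.

\bibitem{Po-domains} G.~Popescu, Operator theory on noncommutative domains, {\it Mem. Amer. Math. Soc.} {\bf 205} (2010), no.~964.

\bibitem{Po} G.~Popescu, Noncommutative domains, universal operator models, and operator algebras, arXiv:2404.09072.

\bibitem{Po2} G.~Popescu, Noncommutative domains, universal operator models, and operator algebras, II, arXiv:2404.09073.

\bibitem{R} J.~W.~Roberts, Cyclic inner functions in the Bergman spaces and weak outer functions in $H^p$, $0<p<1$, {\it Illinois J. Math.} {\bf 29} (1985), 25--38.

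\bibitem{S} H.~S.~Shapiro, Weakly invertible elements in certain function spaces, and generators in $\ell_1$, {\it Michigan Math. J.} {\bf 11} (1964), 161--165.

\end{thebibliography}

\end{document}
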